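\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\bnu}{{\bm\nu}}
\newcommand{\bla}{{\bm\lambda}}
\newcommand{\bS}{{\bm S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ih}{\hat{\imath}}
\newcommand{\SC}{\mathrm{SC}_\delta}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\un}{\underline{n}}

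\begin{document}

\title{Non-Asymptotic Lower Bounds for Overlapping Hypotheses and the Second-Order Complexity of Near Optimal Arm Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract:} We study the number of observations needed to find, with risk at most $\delta$, an arm within $\epsilon\ge0$ of the best one in an exponential family bandit model $\bmu$. This number is known to be equivalent to $T^*_\epsilon(\bmu)\,\ell$ as $\ell=\ln(1/\delta)$ grows. We first prove a non-asymptotic lower bound with this leading constant, valid for any finite set of overlapping hypotheses. Its proof rests on the data-processing inequality alone, which answers a question of Garivier and Kaufmann. We then determine the second term of the complexity, for all the usual exponential families. If several arms are optimal, the complexity is $T^*_\epsilon(\bmu)(\ell-\kappa\sqrt\ell)+O(\ell^{1/6})$ for an explicit $\kappa>0$, and the exponent $1/6$ cannot be lowered. If a single arm is optimal, it is $T^*_\epsilon(\bmu)\,\ell+O(1)$. One strategy, which does not know $\bmu$, attains the first expansion, and needs at most $T^*_\epsilon(\bmu)(\ell+\frac12\ln\ell)+O(1)$ observations on average in the second case. No strategy improves on the coefficient $\frac12$ on a set of instances of positive measure.}

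\section{INTRODUCTION}

A sequential test decides from the data when to stop collecting them. An \emph{active} test also decides where to collect them: in a multi-armed bandit model there are $K$ distributions, or arms, with unknown means $\bmu=(\mu_1,\dots,\mu_K)$, and each observation is drawn from an arm chosen in view of the past. A strategy is $(\epsilon,\delta)$-PAC if, whatever $\bmu$, it recommends an arm with mean below $\max_i\mu_i-\epsilon$ with probability at most $\delta$. Its cost is the expectation of its stopping time $\tau$. Several recommendations may be correct at once, so that this is a test of \emph{overlapping} hypotheses. Throughout the paper we write $\ell=\ln(1/\delta)$.

The leading term of the optimal cost is known. For $\epsilon=0$, \citet{GK16} identified a characteristic time $T^*_0(\bmu)$, proved that $\bE_\bmu[\tau]\ge T^*_0(\bmu)(\ell-\ln 2.4)$, and matched this bound to first order. \citet{GK21} defined the characteristic time $T^*_\epsilon(\bmu)$ for $\epsilon>0$. They proved that $\liminf\bE_\bmu[\tau]/\ell\ge T^*_\epsilon(\bmu)$ for strategies with converging sampling proportions, and attained this limit on the instances, called regular, that have a unique optimal allocation. \citet{DK19} removed both restrictions, for general problems with finitely many answers.

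Much less is known beyond the first order. The non-asymptotic lower bound of \citet{GK21} is too small by a factor equal to the number of correct answers. They ask whether a sharp one can be derived from the ``high-level'' change of measure, that is, from the data-processing inequality. As for upper bounds, the remainder is of order $\ell^{3/4}$ in the analysis of Sticky Track-and-Stop by \citet{PBC25}, and of order $\ell^{1/2}$ in the single-answer analysis of \citet{DKM19}, in both cases up to logarithms. See also \citet{JDK23} for finite-confidence guarantees on a Top Two algorithm.

This paper answers the question above, and finds the second term of the cost. With $T^*=T^*_\epsilon(\bmu)$, we build one $(\epsilon,\delta)$-PAC strategy such that, for every $\bmu$,
\[
\bE_\bmu[\tau]\le
\begin{cases}
T^*\big(\ell+\frac12\ln\ell\big)+O(1)&\text{if one arm is optimal,}\\
T^*\big(\ell-\kappa(\bmu)\sqrt\ell\,\big)+o(\sqrt\ell)&\text{if several arms are optimal,}
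\end{cases}
\]
where $\kappa(\bmu)>0$ is explicit. We show that $\kappa(\bmu)$ is optimal on every instance, and that $\frac12$ is optimal on almost every instance, whatever $K$. The first case includes classical best arm identification ($\epsilon=0$). The second shows that the lower bound $T^*\ell-O(1)$ is false as soon as two arms are optimal.

Both corrections have ancestors in tests without a sampling rule. The term $\frac12\ln\ell$ is the cost of mixture stopping rules for a scalar parameter \citep{PS75,Pollak78}. A gain of order $\sqrt\ell$ occurs in the Kiefer--Weiss problem \citep{Lorden76,Huffman83}. Expected maxima of Gaussian variables appear in the expansions of multihypothesis tests \citep{DTV00}, and \citet{LS26} give a second-order analysis of sequential multiple testing. The new difficulty in a bandit model is that different answers call for different allocations. A strategy must therefore choose its answer before it has seen all the data.

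The paper proceeds as follows. Section~\ref{sec:general} proves the non-asymptotic lower bound for general overlapping hypotheses. Section~\ref{sec:main} turns to $\epsilon$-best arm identification and states our main result, Theorem~\ref{thm:main}. Its lower bounds are proved in Section~\ref{sec:lower}, and the matching strategies are given in Section~\ref{sec:upper}. The proofs of four lemmas are deferred to the appendices.

\section{A NON-ASYMPTOTIC LOWER BOUND FOR OVERLAPPING HYPOTHESES}\label{sec:general}

\subsection{Active Tests in a Bandit Model}

The arms belong to a canonical exponential family, with densities $\exp(\theta x-\varphi(\theta))$ with respect to a non-degenerate reference measure. The parameter $\theta$ ranges over the whole set $\Theta$ on which $\varphi$ is finite, and $\Theta$ is assumed to be open. The means form an interval $\cI=(\mu^-,\mu^+)$. We denote by $f_x$, $\theta(x)$ and $V(x)$ the density, the natural parameter and the variance of the distribution with mean $x$, and by $d(x,y)$ the Kullback--Leibler divergence from $f_x$ to $f_y$.

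The functions $\theta$, $V$ and $d$ are real-analytic, with $\partial_xd(x,y)=\theta(x)-\theta(y)$ and $\partial_yd(x,y)=(y-x)/V(y)$. As a function of $\theta(y)$, the divergence is strictly convex and minimal at $\theta(x)$, and $\varphi$ tends to infinity at a finite end of $\Theta$. Hence, for fixed $x$,
\begin{equation}\label{eq:coercive}
d(x,y)\to\infty\ \text{ as }y\to\mu^\pm,\qquad\text{and}\qquad\sup_{y\in\cI}\frac{|\theta(y)|}{1+d(x,y)}<\infty .
\end{equation}

Let $X_{a,1},X_{a,2},\dots$ be the successive samples of arm $a$, whether observed or not. A strategy, possibly randomized, consists of a sampling rule, a stopping time $\tau$ for the filtration $(\cF_t)$ of the history, and an $\cF_\tau$-measurable recommendation $\ih$. We let $N_a(t)$ be the number of draws of arm $a$ up to time $t$. For a given instance $\bmu$ we set
\[
S_a(n)=\sum_{s=1}^n(X_{a,s}-\mu_a),\qquad \bS(t)=\big(S_a(N_a(t))\big)_{a\le K}.
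\]
If $\bE_\bmu[\tau]<\infty$, Wald's identities give $\bE_\bmu[\bS(\tau)]=0$ and $\bE_\bmu|\bS(\tau)|^2=\sum_aV(\mu_a)\bE_\bmu[N_a(\tau)]$, where $|\cdot|$ is the Euclidean norm. The log-likelihood ratio of $\bmu$ against $\bla$ is
\begin{equation}\label{eq:llr}
L_t(\bmu,\bla)=\sum_{a=1}^K\Big[N_a(t)\,d(\mu_a,\lambda_a)+\big(\theta(\mu_a)-\theta(\lambda_a)\big)S_a(N_a(t))\Big],
\end{equation}
and $\bP_\bla(E)=\bE_\bmu[\ind_Ee^{-L_\tau(\bmu,\bla)}]$ for every $E\in\cF_\tau$ contained in $\{\tau<\infty\}$.

Consider $M$ proper subsets $\cR_1,\dots,\cR_M$, possibly overlapping, that cover a set $\cR\subseteq\cI^K$. A strategy is \emph{$\delta$-correct} if $\bP_\bla(\tau<\infty,\ \bla\notin\cR_{\ih})\le\delta$ for all $\bla\in\cR$. The characteristic time is defined by
\[
T^*(\bmu)^{-1}=\max_{i\le M}\ \sup_{w\in\Sigma_K}\ \inf_{\bla\in\cR\setminus\cR_i}\ \sum_{a}w_a\,d(\mu_a,\lambda_a),
\]
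where $\Sigma_K$ is the probability simplex.

\subsection{A Conditional Change of Distribution}

Applied to the event $\{\ih=i\}$, the data-processing inequality loses a factor $\bP_\bmu(\ih=i)$. We avoid this loss by applying it to the law \emph{conditioned} on that event. The price is that $d$ is replaced by the R\'enyi divergence of order $r>1$,
\[
d_r(x,y)=\frac1{r-1}\ln\int f_x^{\,r}f_y^{1-r}.
\]
It is finite if and only if $r\theta(x)-(r-1)\theta(y)\in\Theta$, and it decreases to $d(x,y)$ as $r\downarrow1$. The tilted distribution in the next proof is a classical tool for R\'enyi divergences \citep{vEH14}; see \citet{Bal26} for its use with adaptive sampling.

\begin{lemma}\label{lem:cond}
Assume that $\bE_\bmu[\tau]<\infty$ and that $d_r(\mu_a,\lambda_a)<\infty$ for all $a$. For every $E\in\cF_\tau$ contained in $\{\tau<\infty\}$ with $\bP_\bmu(E)>0$,
\[
\sum_a\bE_\bmu[N_a(\tau)\mid E]\;d_r(\mu_a,\lambda_a)\ \ge\ \ln\frac1{\bP_\bla(E)}-\frac r{r-1}\ln\frac1{\bP_\bmu(E)} .
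\]
\end{lemma}

\begin{proof}
Let $p=\bP_\bmu(E)$ and $Q=\bP_\bmu(\cdot\mid E)$. On $\cF_\tau$, the density of $Q$ with respect to $\bP_\bla$ is $\ind_Ee^{L_\tau(\bmu,\bla)}/p$. As $Q(E)=1$, the data-processing inequality gives
\[
\ln(1/p)+\bE_Q[L_\tau(\bmu,\bla)]=\KL(Q,\bP_\bla)\ge\ln\big(1/\bP_\bla(E)\big).
\]
Let $\tilde\bla\in\cI^K$ have natural parameters $r\theta(\mu_a)-(r-1)\theta(\lambda_a)$. Then $L_t(\bmu,\tilde\bla)=(r-1)\big[\sum_aN_a(t)d_r(\mu_a,\lambda_a)-L_t(\bmu,\bla)\big]$, so that
\[
\ln(1/p)+(r-1)\,\bE_Q\Big[\sum_aN_a(\tau)d_r(\mu_a,\lambda_a)-L_\tau(\bmu,\bla)\Big]=\KL(Q,\bP_{\tilde\bla})\ge0 .
\]
Divide this inequality by $r-1$ and add it to the previous one.
\end{proof}

Define $D_r(\bmu)$ as $T^*(\bmu)^{-1}$, with $d_r$ in place of $d$ and with the infimum restricted to the $\bla$ for which all the $d_r(\mu_a,\lambda_a)$ are finite.

\begin{theorem}\label{thm:general}
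Let $\delta\in(0,1)$, $\bmu\in\cR$, and $r>1$ with $D_r(\bmu)<\infty$. Every $\delta$-correct strategy with $\bE_\bmu[\tau]<\infty$ satisfies
\[
D_r(\bmu)\,\bE_\bmu[\tau]\ \ge\ \ln\frac1\delta-\frac r{r-1}\ln M .
\]
Moreover $D_r(\bmu)\to T^*(\bmu)^{-1}$ as $r\downarrow1$. For Gaussian arms with known variance and $\delta<1/M$,
\begin{equation}\label{eq:gauss}
\bE_\bmu[\tau]\ \ge\ T^*(\bmu)\Big(\sqrt{\ln(1/\delta)}-\sqrt{\ln M}\Big)^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $E_i=\{\tau<\infty,\ih=i\}$ and $p_i=\bP_\bmu(E_i)$. If $p_i>0$, apply Lemma~\ref{lem:cond} to $E_i$ and take the infimum over $\bla\in\cR\setminus\cR_i$. This gives
\[
D_r(\bmu)\,\bE_\bmu[\tau\mid E_i]\ge\ell-\frac r{r-1}\ln\frac1{p_i}.
\]
Averaging over $i$ proves the first claim, since $\sum_ip_i\ln(1/p_i)\le\ln M$.

For each $i$, the infimum in $D_r(\bmu)$ is an upper semicontinuous function of $w$. As $r\downarrow1$ it decreases to the infimum in $T^*(\bmu)^{-1}$, because every $\bla$ is eventually admissible. Since $\Sigma_K$ is compact, the suprema converge as well. In the Gaussian case $d_r=rd$, and the choice $1/r=1-\sqrt{(\ln M)/\ell}$ yields \eqref{eq:gauss}.
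\end{proof}

Letting $\delta\to0$ and then $r\downarrow1$ recovers the asymptotic bound of \citet{DK19}. The bound \eqref{eq:gauss} falls short of $T^*(\bmu)\ell$ by a term of order $\sqrt\ell$. We show next that such a term cannot be avoided.

\section{THE SAMPLE COMPLEXITY OF $\epsilon$-BEST ARM IDENTIFICATION}\label{sec:main}

From now on $K\ge2$ and $0\le\epsilon<\mu^+-\mu^-$. A strategy is $(\epsilon,\delta)$-PAC if it is $\delta$-correct for the $K$ regions $\cR_a=\{\bla\in\cI^K:\lambda_a\ge\max_i\lambda_i-\epsilon\}$. An \emph{$\epsilon$-PAC family} consists of one such strategy for each $\delta$, with stopping time $\tau_\delta$. For $a\ne b$ let
\[
\cN_{a,b}=\{\bla\in\cI^K:\lambda_a\le\lambda_b-\epsilon\},\qquad\Omega_a=\cI^K\setminus\bigcup_{b\ne a}\cN_{a,b}.
\]
The set $\Omega_a$ is open and convex. Since $\bla\mapsto\bP_\bla(\tau\le t,\ih=a)$ is continuous for every $t$, an $(\epsilon,\delta)$-PAC strategy satisfies
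\begin{equation}\label{eq:pac}
\bP_\bla(\tau<\infty,\ih=a)\le\delta\quad\text{for all }\bla\in\cN_{a,b},\text{ boundary included.}
\end{equation}

\begin{definition}
The sample complexity $\SC(\bmu)$ is the infimum of $\bE_\bmu[\tau]$ over all $(\epsilon,\delta)$-PAC strategies.
\end{definition}

We denote by $\cA^*$ the set of optimal arms of $\bmu$, by $m$ their number and by $\sigma^2$ their common variance. If $\epsilon=0$ we only consider instances with $m=1$, since the others have an infinite characteristic time.

\subsection{The Characteristic Time and the Optimal Allocations}

The characteristic time of \citet{GK21} is $T^*=T^*_\epsilon(\bmu)=\min_aT_a(\bmu)$, where
\begin{equation}\label{eq:Ta}
T_a(\bnu)^{-1}=\sup_{w\in\Sigma_K}\ \min_{b\ne a}\ \inf_{\bla\in\cN_{a,b}}\big[w_ad(\nu_a,\lambda_a)+w_bd(\nu_b,\lambda_b)\big].
\end{equation}
Note that $T_a(\bnu)=\infty$ if $\bnu\notin\Omega_a$. For $x,y\in\cI$ with $x>y-\epsilon$, let $\cI(x,y)$ be the non-empty open interval with ends $\max(y-\epsilon,\mu^-)$ and $\min(x,\mu^+-\epsilon)$. The following assumption makes the inner minimizer in \eqref{eq:Ta} unique. It is in force in the rest of the paper.

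\begin{assumption}\label{ass}
For all $x,y\in\cI$ with $x>y-\epsilon$, the function $z\mapsto\dfrac{x-z}{z+\epsilon-y}\cdot\dfrac{V(z+\epsilon)}{V(z)}$ has a negative derivative on $\cI(x,y)$.
\end{assumption}

The first factor has a negative derivative. Hence the assumption holds in every family when $\epsilon=0$, and for every $\epsilon$ when $V$ is log-concave. This covers Gaussian, Bernoulli, binomial, Poisson, exponential, Gamma and negative binomial arms. As the function equals $-\partial_zd(x,z)/\partial_zd(y,z+\epsilon)$, the assumption also holds whenever $\partial_y^2d>0$.

The next lemma, proved in Appendix~\ref{app:alloc}, refines the computation of the optimal weights by \citet{GK16,GK21}. The weights $q^{a,b}$ form the equilibrium mixture of \citet{DK19}. We write $\alpha_b(z)=d(\nu_a,z)$ and $\beta_b(z)=d(\nu_b,z+\epsilon)$.

\begin{lemma}\label{lem:alloc}
For each arm $a$ there are real-analytic functions $n^a\in(0,\infty)^K$, $z^{a,b}\in\cI(\nu_a,\nu_b)$ and $q^{a,b}>0$ ($b\ne a$) of $\bnu\in\Omega_a$ with the following properties. Let $\bla^{a,b}$ be obtained from $\bnu$ by replacing $(\nu_a,\nu_b)$ with $(z^{a,b},z^{a,b}+\epsilon)$.
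\begin{enumerate}
\item $\bla^{a,b}$ is the only minimizer of $\sum_in^a_id(\nu_i,\lambda_i)$ on $\cN_{a,b}$. At $z^{a,b}$, the function $n^a_a\alpha_b+n^a_b\beta_b$ has value $1$, zero derivative and positive second derivative.
\item $\sum_in^a_i=T_a$, and $n^a/T_a$ is the only maximizer in \eqref{eq:Ta}. Moreover $\sum_bq^{a,b}=1$, and $\sum_bq^{a,b}d(\nu_i,\lambda^{a,b}_i)=1/T_a$ for every arm $i$.
\item $T_a(\bmu)=T^*$ if and only if $a\in\cA^*$.
\end{enumerate}
\end{lemma}

Unless an argument is shown, these quantities are evaluated at $\bnu=\bmu$, and $\alpha_b,\beta_b,\alpha_b',\beta_b'$ are evaluated at $z^{a,b}$. Thus $\alpha_b,\beta_b,\beta'_b>0$ and $\alpha_b'<0$. For $\bmu\in\Omega_a$, Lemma~\ref{lem:alloc} and \eqref{eq:llr} give, whatever the sampling rule,
\begin{equation}\label{eq:key}
\sum_{b\ne a}q^{a,b}L_t(\bmu,\bla^{a,b})=\frac t{T_a}+\langle h^a,\bS(t)\rangle,\qquad h^a_i=\sum_{b\ne a}q^{a,b}\big(\theta(\mu_i)-\theta(\lambda_i^{a,b})\big).
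\end{equation}

\subsection{The Second-Order Term}

Suppose that $m\ge2$, and let $a\ne a'$ be optimal arms. By symmetry, the numbers
\[
n_+=n^a_a,\qquad n_-=n^a_{a'},\qquad g=h^a_a-h^a_{a'}
\]
do not depend on $(a,a')$, and neither do $n^a_i$ and $h^a_i$ for $i\notin\cA^*$. Also $g>0$, because $h_a^a>0>h^a_{a'}$. If $\cA^*=\{a\}$ we set $n_+=n_-=n^a_a$ and $g=0$. In both cases there is a vector $h^\circ$ such that
\begin{equation}\label{eq:split}
\langle h^a,\bS(t)\rangle=\langle h^\circ,\bS(t)\rangle+g\,S_a(N_a(t))\qquad\text{for all }a\in\cA^*.
\end{equation}
The instance is regular in the sense of \citet{GK21} if and only if $n_+=n_-$. Let $\un=\min(n_+,n_-)$, let $\gamma_m$ be the expected maximum of $m$ independent standard Gaussian variables, and define
\[
\kappa(\bmu)=g\,\sigma\,\gamma_m\sqrt{\un}.
\]

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, the following statements hold as $\delta\to0$, with constants that depend on $\bmu$, $\epsilon$ and the exponential family.
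\begin{enumerate}
\item If $m=1$, then $\SC(\bmu)=T^*\ell+O(1)$.
\item If $m\ge2$, then
\[
\SC(\bmu)=T^*\big(\ell-\kappa(\bmu)\sqrt\ell\,\big)+O(\ell^{1/6}).
\]
On every non-regular instance, the remainder lies between $-C\ell^{1/6}$ and $-c\,\ell^{1/6}$ for some $c,C>0$.
\item There is a single $\epsilon$-PAC family such that, for every $\bmu$,
\[
\bE_\bmu[\tau_\delta]\le
\begin{cases}
T^*\big(\ell+\frac12\ln\ell\big)+O(1)&\text{if }m=1,\\
T^*\big(\ell-\kappa(\bmu)\sqrt\ell\,\big)+O(\ell^{1/10})&\text{if }m\ge2 .
\end{cases}
\]
\item Every $\epsilon$-PAC family satisfies, for Lebesgue-almost every $\bmu\in\cI^K$,
\[
\limsup_{\delta\to0}\Big\{\bE_\bmu[\tau_\delta]-T^*\big(\ell+\tfrac12\ln\ell\big)\Big\}>-\infty .
\]
\end{enumerate}
\end{theorem}

Statement 1 shows that the exceptional set in Statement 4 cannot be removed. As an example of Statement 2, take $K$ Gaussian arms with equal means, and let $x=(K-1)^{-1/2}$. Then $n_-=xn_+=2\sigma^2(1+x)/\epsilon^2$ and $g=\epsilon x/\sigma^2$, so that
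\[
\SC(\bmu)=\frac{2\sigma^2\big(1+\sqrt{K-1}\big)^2}{\epsilon^2}\Big(\ell-\gamma_K\,x\sqrt{2(1+x)\,\ell}\Big)+O(\ell^{1/6}).
\]

The form of $\kappa(\bmu)$ can be read from \eqref{eq:key} and \eqref{eq:split}. The left-hand side of \eqref{eq:key} has to reach $\ell$, so time is saved by recommending an optimal arm $a$ with a large sum $S_a$. Each optimal arm must be drawn about $\un\ell$ times at least, whichever of them is recommended. The choice can thus be postponed until then at no cost, and the largest of the $m$ sums then has mean close to $\sigma\gamma_m\sqrt{\un\ell}$. More precisely,
\begin{equation}\label{eq:max}
\bE_\bmu\Big[\max_{a\in\cA^*}S_a(n)\Big]=\sigma\gamma_m\sqrt n+O(1).
\end{equation}
Indeed, for i.i.d.\ summands with a third moment, the $L^1$ distance between the distribution function of the standardized sum and the Gaussian one is $O(n^{-1/2})$ \citep{Esseen58}. Each $S_a(n)$ can therefore be coupled with a Gaussian variable at bounded $L^1$ distance.

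\paragraph{Conventions} In the proofs, $\bP$ and $\bE$ refer to $\bmu$. The letters $c$ and $C$ denote positive constants that may change from line to line, and $\delta$ is assumed to be small enough. The constants and the threshold on $\delta$ may depend on $\bmu$, $\epsilon$ and the family. In the lower bounds they never depend on the strategy.

\section{SECOND-ORDER LOWER BOUNDS}\label{sec:lower}

\subsection{A Pathwise Inequality}

All our second-order lower bounds come from the next lemma, which charges a strategy for missing the optimal allocation. Let $\psi(x)=\min(x^2/\ell,x)$ for $x\ge0$. This function is non-decreasing, and $\psi(sx)\le s^2\psi(x)$ for $s\ge1$.

\begin{lemma}\label{lem:path}
Consider an $(\epsilon,\delta)$-PAC strategy with $\bE[\tau]\le2T^*\ell$. Let $J=\ih$ if $\ih\in\cA^*$, and $J=\min\cA^*$ otherwise. Let $u=N(\tau)-\ell n^J$. There is a random variable $\xi\ge0$ with $\bE[\xi]\le C$ such that, almost surely,
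\begin{equation}\label{eq:path}
\frac\tau{T^*}+\langle h^J,\bS(\tau)\rangle\ \ge\ \ell+c\,\psi(|u|)+c\,\ell\,\ind_{\{\ih\notin\cA^*\}}-\xi .
\end{equation}
\end{lemma}

\begin{proof}
Write $\bS=\bS(\tau)$. Let $x_0\in(0,1]$ be a small constant, fixed below. To each arm $a$ we attach a list of pairs $(\bla,j)$ with $\bla\in\bigcup_b\cN_{a,b}$.
\begin{itemize}
\item If $\bmu\notin\Omega_a$, the only pair is $(\bmu,0)$.
\item If $\bmu\in\Omega_a$, the list contains $(\bla^{a,b},0)$ for each $b\ne a$.
\item If $a\in\cA^*$, it also contains $\big(\bla^{a,b}\pm2^j\ell^{-1/2}(e_a+e_b),\,j\big)$ for each $b\ne a$ and each integer $j\ge0$ with $2^j\ell^{-1/2}\le x_0$. Here $(e_i)$ is the canonical basis.
\end{itemize}
Let $Y$ be the maximum of $(\ell-j-L_\tau(\bmu,\bla))_+$ over the list of $\ih$. For each pair in the list of $a$, \eqref{eq:pac} gives $\bE[\ind_{\{\ih=a\}}e^{\ell-j-L_\tau(\bmu,\bla)}]\le e^{-j}$. Hence $\bE[e^Y]\le C$. As $\bE|\bS|^2\le C\ell$, the variable $\xi=C(1+Y+|\bS|^2/\ell)$ has a bounded mean. We show that it satisfies \eqref{eq:path}.

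\emph{Case 1: $\ih=a\in\cA^*$.} The numbers $Z_b=L_\tau(\bmu,\bla^{a,b})-\ell+Y$ are non-negative. Let $Z=\sum_bq^{a,b}Z_b$, so that $Z_b\le CZ$. By \eqref{eq:key}, the left-hand side of \eqref{eq:path} equals $\ell+Z-Y$. Since $n^a_a\alpha_b+n^a_b\beta_b=1$, \eqref{eq:llr} gives
\begin{equation}\label{eq:form1}
|u_a\alpha_b+u_b\beta_b|\le C(Z+Y+|\bS|).
\end{equation}
Let $x=2^j\ell^{-1/2}\le x_0$. Since $n^a_a\alpha'_b+n^a_b\beta'_b=0$, a Taylor expansion gives
\begin{align*}
-j-Z_b&\le L_\tau\big(\bmu,\bla^{a,b}\pm x(e_a+e_b)\big)-L_\tau(\bmu,\bla^{a,b})\\
&\le\pm x\,(u_a\alpha_b'+u_b\beta_b')+Cx|\bS|+Cx^2(\ell+|u|).
\end{align*}
As $j/x\le\sqrt\ell\le x\ell$, it follows that
\begin{equation}\label{eq:form2}
|u_a\alpha_b'+u_b\beta_b'|\le C\big(Z/x+x\ell+x|u|+|\bS|\big).
\end{equation}
The linear forms in \eqref{eq:form1} and \eqref{eq:form2} are independent, because $\alpha_b\beta_b'-\beta_b\alpha_b'>0$. This holds for every $b\neq a$, and so
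\[
|u|\le C_0\big(Z/x+x\ell+x|u|+Y+|\bS|\big),
\]
where $C_0$ does not depend on $x_0$ once $x_0$ is small. We fix $x_0\le1/(2C_0)$, so that the term in $x|u|$ can be absorbed. Take for $x$ the largest number $2^j\ell^{-1/2}$ not exceeding $\min\big(x_0,\sqrt{(1+Z)/\ell}\big)$. Then $|u|\le C\big(Z+\sqrt{\ell(1+Z)}+Y+|\bS|\big)$. Hence $\psi(|u|)\le C(Z+1+Y+|\bS|^2/\ell)$, which proves \eqref{eq:path}.

\emph{Case 2: $\ih=a\notin\cA^*$.} We have $\tau/T_a\ge\ell-Y-C|\bS|$. This follows from \eqref{eq:key} if $\bmu\in\Omega_a$, and from $Y=\ell$ otherwise. By Lemma~\ref{lem:alloc}, there is $c_0\in(0,1)$ with $1/T^*\ge c_0+(1+c_0)/T_a$. Therefore
\[
\frac\tau{T^*}+\langle h^J,\bS\rangle\ge\ell+c_0(\ell+\tau)-2Y-C|\bS| .
\]
It remains to note that $C|\bS|\le c_0\ell/2+C^2|\bS|^2/(2c_0\ell)$ and that $\psi(|u|)\le|u|\le C(\ell+\tau)$.
\end{proof}

Taking expectations in \eqref{eq:path} and using \eqref{eq:split}, we obtain
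\begin{equation}\label{eq:mean}
\frac{\bE[\tau]}{T^*}\ \ge\ \ell-g\,\bE\big[S_J(N_J(\tau))\big]+c\,\bE[\psi(|u|)]-C .
\end{equation}
If $m=1$ then $g=0$, and this is the lower bound in Statement 1 of Theorem~\ref{thm:main}. Here and below, the case $\bE[\tau]>2T^*\ell$ needs no proof.

\subsection{Several Optimal Arms}

The next lemma, proved in Appendix~\ref{app:select}, limits what can be gained by choosing $J$ from the data.

\begin{lemma}\label{lem:select}
Let $m\ge2$ and $\eta>0$. In the setting of Lemma~\ref{lem:path},
\[
\bE\big[S_J(N_J(\tau))\big]\le\sigma\gamma_m\sqrt{\un\ell}+\eta\,\bE[\psi(|u|)]+C_\eta\,\ell^{1/6}.
\]
\end{lemma}

Inserting this bound in \eqref{eq:mean} with $\eta=c/g$ gives $\bE[\tau]/T^*\ge\ell-\kappa(\bmu)\sqrt\ell-C\ell^{1/6}$. This is the lower bound in Statement 2.

\subsection{The Cost of Not Knowing the Instance}

The alternatives $\bla^{a,b}(\bmu)$ lie in a hyperplane, so each of them is shared by a whole curve of instances $\bmu$. About $\sqrt\ell$ instances on this curve can be told apart, and they have to share the risk $\delta$. Averaging over the parameter in this way is in the spirit of \citet{Pollak78} and \citet{Rissanen84}. We need the following observation.

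\begin{lemma}\label{lem:nonconst}
For any fixed values of the coordinates $\nu_i$, $i\ne a,b$, the function $(\nu_a,\nu_b)\mapsto z^{a,b}(\bnu)$ is not constant on the corresponding section of $\Omega_a$.
\end{lemma}

\begin{proof}
We have $\nu_b-\epsilon<z^{a,b}(\bnu)<\mu^+-\epsilon$. Taking for $\nu_a$ the largest coordinate, one can let $\nu_b$ tend to $\mu^+$ within the section.
\end{proof}

\begin{proof}[Proof of Statement 4 of Theorem~\ref{thm:main}]
The zero set of a non-zero analytic function on a connected open set is negligible. By Lemma~\ref{lem:nonconst}, almost all of $\cI^K$ is therefore covered by countably many compact boxes $B$ with the following properties. All the instances in $B$ have the same unique optimal arm $a$. For each $b\ne a$, one of the derivatives $\partial z^{a,b}/\partial\mu_a$ and $\partial z^{a,b}/\partial\mu_b$ has no zero in $B$.

Fix such a box. Let $c_B=\frac12\min_{i}\min_{\bmu\in B}n^a_i(\bmu)$, and let $\hat\bmu$ be the vector of the means of the first $\lceil c_B\ell\rceil$ samples of each arm. Set
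\[
E=\big\{\tau<\infty,\ \ih=a,\ \min_iN_i(\tau)\ge c_B\ell\big\},\qquad
\delta_b(\bmu)=\bE_{\bla^{a,b}(\bmu)}\Big[\ind_E\,e^{-\sqrt\ell\,|\hat\bmu-\bmu|}\Big].
\]
Neither $E$ nor $\hat\bmu$ depends on $\bmu$, and $\ind_E\hat\bmu$ is $\cF_\tau$-measurable.

Suppose that $\partial z^{a,b}/\partial\mu_a$ has no zero in $B$; the other case is symmetric. The change of variables that replaces $\mu_a$ by $z^{a,b}(\bmu)$ is injective on $B$, with a Jacobian bounded away from zero. In the new variables $\bla^{a,b}$ does not depend on $\mu_b$. We integrate in $\mu_b$ first, and use $\int e^{-\sqrt\ell|\hat\mu_b-\mu_b|}d\mu_b\le2/\sqrt\ell$ together with \eqref{eq:pac}. This gives $\int_B\delta_b(\bmu)\,d\bmu\le C_B\,\delta/\sqrt\ell$. By Fatou's lemma along $\delta=1/j$, for almost every $\bmu\in B$ there is a sequence of risks tending to zero along which $\sum_b\delta_b(\bmu)\le C\delta/\sqrt\ell$.

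Fix such an instance and a risk in this sequence. We may assume that $\bE[\tau]\le2T^*\ell$. Let $\ell'=\ell+\frac12\ln\ell$ and
\[
Y'=\ind_E\max_{b\ne a}\Big(\ell'-L_\tau(\bmu,\bla^{a,b})-\sqrt\ell\,|\hat\bmu-\bmu|\Big)_+ .
\]
Then $\bE[e^{Y'}]\le1+e^{\ell'}\sum_b\delta_b(\bmu)\le C$. We claim that
\[
\frac\tau{T^*}+\langle h^a,\bS(\tau)\rangle\ge\ell'-Y'-\sqrt\ell\,|\hat\bmu-\bmu|-\xi .
\]
On $E$ this follows from \eqref{eq:key}. Outside $E$, either $\ih\ne a$ or $|u|\ge c_B\ell$, and Lemma~\ref{lem:path} bounds the left-hand side from below by $\ell+c\ell-\xi\ge\ell'-\xi$. Since $\bE|\hat\bmu-\bmu|\le C/\sqrt\ell$, taking expectations gives $\bE[\tau]/T^*\ge\ell'-C$.
\end{proof}

\section{SECOND-ORDER OPTIMAL STRATEGIES}\label{sec:upper}

\subsection{The Commit-and-Certify Scheme}

Our strategies first commit to an answer, and then draw each other arm just long enough to rule it out. They use a countable set of \emph{guesses} $\cG\subset\cI^K$ and, for $a\ne b$, weights $\pi^{a,b}_\bla(\bnu)\ge0$ that are continuous in $\bla$ and satisfy $\sum_{\bnu\in\cG}\pi^{a,b}_\bla(\bnu)\le1$. The stopping rule is a form of the method of mixtures \citep{Robbins70,KK21}, with a prior that depends on the parameter $\bla$ under test.

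\begin{enumerate}
\item \textbf{Commit.} A preliminary phase ends at a stopping time $\tau_0$. It returns an arm $J$, a guess $\bnu\in\cG$ and an integer $k$.
\item \textbf{Certify.} Draw $J$ until $N_J\ge k$. Then, for each $b\ne J$ in turn, draw $b$ until
\begin{equation}\label{eq:test}
L_t(\bnu,\bla)+\ln\pi^{J,b}_\bla(\bnu)\ge\ln(2K/\delta)\qquad\text{for all }\bla\in\cN_{J,b}.
\end{equation}
After the last turn, stop and recommend $J$.
\item \textbf{Fall back.} If an instruction is undefined, or if more than $\ell^2$ draws are needed, abort and restart with fresh samples, drawing the arms in a round robin. Let $\bnu^1,\bnu^2,\dots$ enumerate the rational points of $\cI^K$. Stop and recommend $a$ as soon as, for some $j$, $L_t(\bnu^j,\bla)\ge\ln(2^{j+1}/\delta)$ for all $\bla\in\cI^K\setminus\Omega_a$.
\end{enumerate}

\paragraph{Correctness} Let $\bla$ be the true instance, and $b$ one of its optimal arms. If Step 2 recommends a wrong arm $a$, then $\bla\in\cN_{a,b}$. The non-negative $\bP_\bla$-martingale $\sum_{\bnu}\pi^{a,b}_\bla(\bnu)e^{L_t(\bnu,\bla)}$ has then reached $2K/\delta$. By Ville's inequality this has probability at most $\delta/(2K)$ for each $a$. Likewise Step 3 errs with probability at most $\sum_j\delta2^{-j-1}=\delta/2$. The strategy is thus $(\epsilon,\delta)$-PAC, whatever the preliminary phase.

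\paragraph{Sample Complexity} Let
\[
W=1+\ell^{-1/2}\max_i\max_{n\le2T^*\ell}|S_i(n)|,\qquad\cE=\{W\le\ln\ell\}.
\]
Doob's inequality gives $\bE[W^2]\le C$. Applied to $e^{\pm xS_i(n)}$ with $x=c\,\ell^{-1/2}\ln\ell$, it also gives $\bP(\cE^c)\le Ce^{-c\ln^2\ell}$. In particular, if the second moment of a variable is polynomial in $\ell$, multiplying it by $\ind_\cE$ changes its mean by $o(1)$. The next lemma is proved in Appendix~\ref{app:certify}.

\begin{lemma}\label{lem:certify}
Let $\chi\in[0,\ln\ell]$. Suppose that on $\cE$ the preliminary phase is completed, that $J\in\cA^*$, and that the following conditions hold for all $b\ne J$ and $\bla\in\cN_{J,b}$:
\begin{enumerate}
\item[(a)] $|\bnu-\bmu|\le CW/\sqrt\ell$ and $-\ln\pi^{J,b}_\bla(\bnu)\le\chi+CW+C\sqrt\ell\,\min(1,|\bla-\bla^{J,b}|)$;
\item[(b)] $N_J(\tau_0)\le k$ and $|k-\ell n_+|\le C\ell^{2/3}$;
\item[(c)] $N_b(\tau_0)\ge c\,\ell$ and $k\alpha_b+N_b(\tau_0)\beta_b\le\ell-c\,\ell^{3/5}$.
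\end{enumerate}
Then, for a constant $C'$ that depends only on the instance and on the constants in (a)--(c),
\[
\frac{\bE[\tau]}{T^*}\le\ell+\chi-g\,\bE\big[S_J(N_J(\tau_0))\ind_\cE\big]+\frac{C'}\ell\,\bE\big[(k-\ell n_+)^2\ind_\cE\big]+C' .
\]
\end{lemma}

\subsection{One Strategy for All Instances}

We take $\cG=\ell^{-1/2}\mathbb Z^K\cap\cI^K$. A prior that is spread over this whole grid would cost $\chi=\frac K2\ln\ell$. We get $\chi=\frac12\ln\ell$ by concentrating $\pi^{a,b}_\bla$ near the instances whose closest alternative is $\bla$. The construction is given in Appendix~\ref{app:prior}.

\begin{lemma}\label{lem:prior}
There are weights $\pi^{a,b}_\bla$ on $\cG$, which do not depend on the instance, with the following property. Every $\bmu\in\Omega_a$ has a neighborhood $U$ and a constant $C$ such that, for all $\ell\ge1$, $\bnu\in\cG\cap U$ and $\bla\in\cN_{a,b}$,
\[
-\ln\pi^{a,b}_\bla(\bnu)\le\tfrac12\ln\ell+C+C\sqrt\ell\,|\bnu-\bmu|+C\sqrt\ell\,\min\big(1,|\bla-\bla^{a,b}(\bmu)|\big).
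\]
\end{lemma}

We use these weights with the following preliminary phase, in which ties are broken by a fixed order.
\begin{itemize}
\item Draw each arm $\lceil\ell/\ln\ell\rceil$ times. Let $\tilde\bmu$ be the vector of empirical means and $\tilde a$ its best arm. Set $\tilde n=n^{\tilde a}(\tilde\bmu)$ and $\tilde\cA=\{i:\tilde\mu_i\ge\tilde\mu_{\tilde a}-\ell^{-1/4}\}$.
\item Bring each arm $i\notin\tilde\cA$ to $\lceil\ell\tilde n_i/2\rceil$ draws, and each arm of $\tilde\cA$ to $\tilde k=\lfloor\ell\min_{i\in\tilde\cA}\tilde n_i-\ell^{3/5}\rfloor$ draws.
\item Let $J$ be the arm of $\tilde\cA$ with the largest empirical mean. Let $\bnu$ be the point of $\cG$ closest to the current empirical means, and $k=\lceil\ell\,n^J_J(\bnu)\rceil$.
\end{itemize}

\begin{proof}[Proof of Statement 3 of Theorem~\ref{thm:main}]
On $\cE$ we have $|\tilde\bmu-\bmu|\le C\ell^{-1/2}\ln^2\ell$. Hence $\tilde\cA=\cA^*$, and $\ell\tilde n=\ell n^{\tilde a}+O(\sqrt\ell\ln^2\ell)$ because $n^{\tilde a}$ is analytic. It follows that $\tilde k=\un\ell-\ell^{3/5}(1+o(1))$. At time $\tau_0$ every arm has between $c\ell$ and $2T^*\ell$ draws, so that
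\[
|\bnu-\bmu|\le CW/\sqrt\ell\qquad\text{and}\qquad|k-\ell n_+|\le CW\sqrt\ell=o(\ell^{3/5}).
\]
This gives (b) and, by Lemma~\ref{lem:prior}, (a) with $\chi=\frac12\ln\ell$. Condition (c) follows from the identity
\begin{equation}\label{eq:linear}
k\alpha_b+n\beta_b=\ell+(k-\ell n_+)\alpha_b+(n-\ell n_b^J)\beta_b .
\end{equation}
Lemma~\ref{lem:certify} now yields
\[
\bE[\tau]/T^*\le\ell+\tfrac12\ln\ell-g\,\bE\big[S_J(N_J(\tau_0))\ind_\cE\big]+C,
\]
which is the claim for $m=1$.

Let $m\ge2$ and $k_1=\lfloor\un\ell-2\ell^{3/5}\rfloor$. Set $\bar k=\tilde k$ if $\tilde k$ is defined and lies in $[k_1,\un\ell]$, and $\bar k=k_1$ otherwise. On $\cE$ we have $S_J(N_J(\tau_0))=\max_{a\in\cA^*}S_a(\bar k)$. The sequence $n\mapsto\max_{a\in\cA^*}S_a(n)$ is a submartingale, and $\bar k\ge k_1$ is determined by the first $k_1$ samples of the arms. By optional stopping and \eqref{eq:max},
\[
\bE\big[S_J(N_J(\tau_0))\ind_\cE\big]\ge\bE\Big[\max_{a\in\cA^*}S_a(k_1)\Big]-o(1)\ge\sigma\gamma_m\sqrt{\un\ell}-C\ell^{1/10}.\qedhere
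\]
\end{proof}

\subsection{Strategies Tuned to One Instance}

To bound $\SC(\bmu)$ from above, we may let the strategy depend on $\bmu$. We take $\cG=\{\bmu\}$ and $\pi^{a,b}_\bla(\bmu)=1$, so that (a) holds with $\chi=0$. The strategy remains $(\epsilon,\delta)$-PAC on all of $\cI^K$.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
If $m=1$, let $J$ be the optimal arm, draw each arm $i$ exactly $\lceil\ell n^J_i/2\rceil$ times, and set $k=\lceil\ell n_+\rceil$. Lemma~\ref{lem:certify} gives $\bE[\tau]\le T^*\ell+C$, which completes Statement 1.

The upper bound in the expansion of Statement 2 follows from Statement 3. It remains to gain $c\,\ell^{1/6}$ when $n_+\ne n_-$. We do so by postponing the choice of $J$ when the two leading arms are close. Let $s=\lfloor\eta\ell^{2/3}\rfloor$ with $\eta\in(0,1]$.

Draw each arm $i\notin\cA^*$ exactly $\lceil\ell n^a_i/2\rceil$ times, where $a$ is any optimal arm, and each optimal arm $k_1=\lfloor\un\ell-2\ell^{3/5}\rfloor$ times. Let $F$ be the event that the two largest of the sums $S_a(k_1)$, $a\in\cA^*$, differ by at most $\sqrt s$. On $F$, draw each optimal arm $s$ more times. Then let $J$ be the optimal arm with the largest sum. Outside $F$, set $k=\lceil\ell n_+\rceil$. On $F$, set
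\[
k=\lceil\ell n_++s\rceil\ \text{ if }n_+<n_-,\qquad k=\lceil\ell n_+-s\beta_b/\alpha_b\rceil\ \text{ if }n_+>n_-,
\]
where $b$ is any optimal arm other than $J$. By \eqref{eq:linear}, conditions (b) and (c) hold with constants that do not depend on $\eta$.

On $F$, let $\zeta$ and $\zeta'$ be the increments of the largest and the second largest sums over the $s$ extra draws. The maximum increases by at least $\zeta+(\zeta'-\zeta-\sqrt s)_+$. By the central limit theorem, the conditional mean of this quantity is at least $c\sqrt s$. Lemma~\ref{lem:certify} and \eqref{eq:max} thus give
\[
\bE[\tau]/T^*\le\ell-\kappa(\bmu)\sqrt\ell+C\ell^{1/10}-\bP(F)\big(c\sqrt s-Cs^2/\ell\big).
\]
We fix $\eta$ so small that the last bracket is at least $c\sqrt s/2$.

Finally, take $\lfloor\sqrt{\ell/s}\rfloor$ disjoint intervals of length $\sqrt s$ in $[0,\sqrt\ell]$. By the Berry--Esseen theorem, for each of them, there is probability at least $cs/\ell$ that the sums of two given optimal arms fall in it while those of the other optimal arms are negative. Hence $\bP(F)\ge c\sqrt{s/\ell}$. The gain is at least $cs/\sqrt\ell$, which is of order $\ell^{1/6}$ and dominates $\ell^{1/10}$.
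\end{proof}

\section{CONCLUSION}

The data-processing inequality does give non-asymptotic lower bounds with the right constant for overlapping hypotheses, once it is applied conditionally on the answer. For $\epsilon$-best arm identification, the next term of the cost is negative and of order $\sqrt\ell$ when optimal arms are tied. Otherwise it is $\frac12T^*\ln\ell$, and it is due entirely to ignorance of the instance.

Some questions remain. The constants in Theorem~\ref{thm:main} are not uniform in $\bmu$, and our strategies are designed for the proof rather than for moderate risks. We have found the order of the third term on non-regular instances, but not its coefficient. Theorem~\ref{thm:main} also relies on the uniqueness of the closest alternatives. For families that violate Assumption~\ref{ass}, and for general overlapping hypotheses, we only prove the lower bound of Theorem~\ref{thm:general}.

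\appendix

\section{COMPUTING THE OPTIMAL ALLOCATIONS}\label{app:alloc}

We prove Lemma~\ref{lem:alloc}. Fix $\bnu\in\Omega_a$, and denote by $\Phi_b(w_a,w_b)$ the infimum in \eqref{eq:Ta}.

\paragraph{The closest alternative} Let $w_a,w_b>0$. By \eqref{eq:coercive} the infimum is attained. The only critical point $(\nu_a,\nu_b)$ of the objective is not feasible, so a minimizer has the form $(\lambda_a,\lambda_b)=(z,z+\epsilon)$ with $w_a\alpha_b'(z)+w_b\beta_b'(z)=0$. This forces $z\in\cI(\nu_a,\nu_b)$ and $\rho_b(z)=w_b/w_a$, where $\rho_b=-\alpha_b'/\beta_b'$.

By Assumption~\ref{ass}, $\rho_b'<0$. Hence the minimizer is unique, and the second derivative of $w_a\alpha_b+w_b\beta_b$ at this point is $-w_a\beta_b'\rho_b'>0$. As a minimizer exists for every ratio $w_b/w_a$, the function $\rho_b$ maps $\cI(\nu_a,\nu_b)$ onto $(0,\infty)$.

\paragraph{The allocation} Let $G_b(z)=\Phi_b(1,\rho_b(z))=\alpha_b(z)+\rho_b(z)\beta_b(z)$. Then $G_b'=\rho_b'\beta_b<0$. The range of $G_b$ is an interval $(y_0,y_b)$, where
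\[
y_0=\inf_{w>0}\Phi_b(1,w)=\inf\{d(\nu_a,z):\mu^-<z<\mu^+-\epsilon\}
\]
does not depend on $b$. The ratio $\alpha_b/\beta_b$ has a negative derivative on $\cI(\nu_a,\nu_b)$. It tends to $\infty$ at the left end, where $\beta_b\to0$ or $\alpha_b\to\infty$. It tends to $0$ at the right end, where $\alpha_b\to0$ or $\beta_b\to\infty$. Therefore
\[
y\mapsto\sum_{b\ne a}\frac{\alpha_b}{\beta_b}\big(G_b^{-1}(y)\big)
\]
has a positive derivative on $(y_0,\min_by_b)$, and goes from $0$ to $\infty$. Let $y$ be the unique point at which it equals $1$, and set
\[
z^{a,b}=G_b^{-1}(y),\quad n_a^a=\frac1y,\quad n_b^a=\frac{\rho_b(z^{a,b})}y,\quad T=\sum_in^a_i,\quad q^{a,b}=\frac1{T\beta_b(z^{a,b})}.
\]
These quantities are analytic in $\bnu$, by the implicit function theorem, and the first claim of the lemma holds.

By construction, $\sum_bq^{a,b}d(\nu_i,\lambda_i^{a,b})=1/T$ for every $i$. Multiplying by $n^a_i$ and summing over $i$ gives $\sum_bq^{a,b}=1$. For every $w\in\Sigma_K$,
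\[
\min_b\Phi_b(w_a,w_b)\le\sum_bq^{a,b}\big(w_a\alpha_b(z^{a,b})+w_b\beta_b(z^{a,b})\big)=1/T,
\]
with equality for $w=n^a/T$. Hence $T=T_a$. Equality forces each $z^{a,b}$ to be a minimizer, that is, $w_b=\rho_b(z^{a,b})w_a$ for all $b$. This proves the second claim.

\paragraph{The best answers} For positive weights, the envelope theorem shows that the derivatives of $\Phi_b$ in $\nu_a$ and $\nu_b$ are $w_a(\theta(\nu_a)-\theta(z))>0$ and $w_b(\theta(\nu_b)-\theta(z+\epsilon))<0$ on $\{\nu_a>\nu_b-\epsilon\}$. Let $a\in\cA^*$ and $a'\notin\cA^*$ with $\bmu\in\Omega_{a'}$. Exchange the coordinates $a$ and $a'$ of $n^{a'}$. By this monotonicity, the resulting vector makes all the $\Phi_b$ of the answer $a$ larger than $1$. Hence $T_a<T_{a'}$. All optimal arms have the same $T_a$ by symmetry, and the third claim follows. \qed

\section{THE GAIN FROM CHOOSING THE ANSWER}\label{app:select}

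We prove Lemma~\ref{lem:select}. Constants may depend on $\eta$, and $a$ ranges over $\cA^*$. Let
\[
k_0=\lfloor\un\ell\rfloor,\qquad s_a=(N_a(\tau)-k_0)_+,\qquad\tilde S_a(s)=S_a(k_0+s)-S_a(k_0).
\]
The samples not yet observed at time $\tau$ are independent of $\cF_\tau$, and $J$ is $\cF_\tau$-measurable. Hence $\bE[S_J(N_J(\tau))]=\bE[S_J(k_0)+\tilde S_J(s_J)]$.

Let $\mathcal H$ be the $\sigma$-field generated by the first $k_0$ samples of the optimal arms. Let $a_0$ maximize $S_a(k_0)$, and let $\Gamma$ be the difference between the two largest of these sums. Define
\[
\omega=1+\Gamma\ell^{-1/3},\qquad k=\lceil\ell^{2/3}\sqrt\omega\,\rceil,\qquad H_a=\tilde S_a(s_a)-\tilde S_a(s_a\wedge k).
\]
The variables $a_0$ and $k$ are $\mathcal H$-measurable. For $s\ge1$, the event $\{s_a\ge s\}$ is determined by the randomization, the samples of the other arms, and the first $k_0+s-1$ samples of arm $a$. So $X_{a,k_0+s}$ is independent of this event and $\mathcal H$ taken together. As $\bE[s_a]<\infty$, summing over $s$ gives
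\begin{equation}\label{eq:centered}
\bE[H_a]=0\quad\text{for all }a,\qquad\bE\big[\tilde S_{a_0}(s_{a_0}\wedge k)\big]=0 .
\end{equation}
Let $M_s=2\max_a\max_{s'\le s}|\tilde S_a(s')|$. This process is independent of $\mathcal H$, and $\bE[M_s^4]\le Cs^2$ by Doob's inequality. We use below that $(x-y)_+\le x^4/y^3$ for $x\ge0$ and $y>0$.

\paragraph{The first $k$ additional draws} Distinguishing $J=a_0$ from $J\ne a_0$, we see that
\[
S_J(k_0)+\tilde S_J(s_J\wedge k)\le S_{a_0}(k_0)+\tilde S_{a_0}(s_{a_0}\wedge k)+(M_k-\Gamma)_+ .
\]
Moreover
\[
\bE[(M_k-\Gamma)_+\mid\mathcal H]\le C\min\big(\sqrt k,\ k^2/\Gamma^3\big)\le C\ell^{1/3}\omega^{-2},
\]
where we use the first term of the minimum if $\omega\le2$, and the second otherwise. By \eqref{eq:max} and \eqref{eq:centered},
\begin{equation}\label{eq:early}
\bE\big[S_J(k_0)+\tilde S_J(s_J\wedge k)\big]\le\sigma\gamma_m\sqrt{\un\ell}+C+C\ell^{1/3}\bE[\omega^{-2}].
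\end{equation}

\paragraph{The later draws} Let $\mathcal B=\{J\}$ if $n_+\le n_-$, and $\mathcal B=\cA^*\setminus\{J\}$ otherwise. By \eqref{eq:centered}, $\bE[H_J]=-\bE[\sum_{a\ne J}H_a]$. In both cases, therefore, $\bE[H_J]\le\bE[\sum_{a\in\mathcal B}|H_a|]$.

For $a\in\mathcal B$ we have $n^J_a=\un$. Hence $s_a\le|u|+1$, and $\psi(s_a)\le4\psi(|u|)+4$. Let $\eta'=\eta/(4m)$. Since $H_a=0$ when $s_a\le k$,
\[
|H_a|\le\eta'\psi(s_a)+\sum_{j\ge0}\big(M_{2^{j+1}k}-\eta'\psi(2^jk)\big)_+ .
\]
Given $\mathcal H$, the mean of the series is at most
\[
C\sum_{j\ge0}\frac{(2^jk)^2}{\psi(2^jk)^3}\le C\Big(\frac{\ell^3}{k^4}+\frac1k\Big)\le C\ell^{1/3}\omega^{-2}+C .
\]
We conclude that
\begin{equation}\label{eq:late}
\bE[H_J]\le\eta\,\bE[\psi(|u|)]+C+C\ell^{1/3}\bE[\omega^{-2}].
\end{equation}

\paragraph{Near ties are rare} The Berry--Esseen theorem, applied to the differences $S_a(k_0)-S_{a'}(k_0)$, gives $\bP(\Gamma\le x)\le C(1+x)/\sqrt\ell$. Thus
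\[
\bE[\omega^{-2}]=\int_0^\infty\frac{2\,\bP(\Gamma\le x\ell^{1/3})}{(1+x)^3}\,dx\le C\ell^{-1/6}.
\]
Adding \eqref{eq:early} and \eqref{eq:late} completes the proof. \qed

\section{SAMPLE COMPLEXITY OF COMMIT-AND-CERTIFY}\label{app:certify}

We prove Lemma~\ref{lem:certify}.

\paragraph{A growth estimate} For $a\in\cA^*$, $b\ne a$ and $\bla\in\cN_{a,b}$, let
\[
\Delta(\bla)=\big[n_a^ad(\mu_a,\lambda_a)+n^a_bd(\mu_b,\lambda_b)-1\big]+\sum_{i\ne a,b}d(\mu_i,\lambda_i).
\]
By Lemma~\ref{lem:alloc}, the bracket is non-negative and $\Delta$ vanishes only at $\bla^{a,b}$. We claim that, for every $i$,
\begin{equation}\label{eq:growth}
\big|d(\mu_i,\lambda_i)-d(\mu_i,\lambda^{a,b}_i)\big|+\big|\theta(\lambda_i)-\theta(\lambda_i^{a,b})\big|+\min\big(1,|\bla-\bla^{a,b}|\big)\le C\big(\Delta+\sqrt\Delta\big).
\end{equation}
Near $\bla^{a,b}$, write $(\lambda_a,\lambda_b)=(z,z+\epsilon+v)$ with $v\ge0$. Since $\beta_b'>0$ and the second derivative in Lemma~\ref{lem:alloc} is positive, the bracket is at least $c(z-z^{a,b})^2+cv$. Hence $\Delta\ge c|\bla-\bla^{a,b}|^2$, which gives \eqref{eq:growth} in a neighborhood of $\bla^{a,b}$. Outside this neighborhood, \eqref{eq:coercive} shows that $\Delta\ge c$ and that the left-hand side is at most $C(1+\Delta)$.

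\paragraph{The turn of arm $b$} We work on $\cE$. Let $R=W+|k-\ell n_+|/\sqrt\ell$, so that $1\le R\le C\ell^{1/6}$. By (b), (c) and \eqref{eq:linear}, the first turn starts with $N_J=k$ and with all counts in $[c\ell,2T^*\ell]$. Assume that this is so when the turn of $b$ starts.

Let $U_b(n)$ be the value of $L_t(\bmu,\bla^{J,b})$ when $N_J=k$ and $N_b=n$; it does not depend on the other arms. By \eqref{eq:llr} and \eqref{eq:linear}, for $n\le2T^*\ell$,
\begin{equation}\label{eq:U}
|U_b(n)-k\alpha_b-n\beta_b|\le CW\sqrt\ell,\qquad\big|U_b(n)-\ell-(n-\ell n^J_b)\beta_b\big|\le C_1R\sqrt\ell .
\end{equation}
As long as all counts are at most $2T^*\ell$, (a) and \eqref{eq:llr} give $|L_t(\bmu,\bnu)|\le CW^2$. Recall that $L_t(\bnu,\bla)=L_t(\bmu,\bla)-L_t(\bmu,\bnu)$. Taking $\bla=\bla^{J,b}$ shows that
\begin{equation}\label{eq:nec}
\text{the test \eqref{eq:test} fails if }U_b(N_b)<\ell-CW^2 .
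\end{equation}

Let $\varrho=(C_1+1)R\sqrt\ell/\beta_b$, and suppose that $|N_b-\ell n_b^J|\le\varrho+1$. In \eqref{eq:llr}, replace $N_J$ and $N_b$ by $\ell n_+$ and $\ell n^J_b$, and bound the other counts from below by $c\ell$. By \eqref{eq:growth} and (a), for all $\bla\in\cN_{J,b}$,
\[
L_t(\bnu,\bla)+\ln\pi_\bla^{J,b}(\bnu)\ge U_b(N_b)-\chi-CW^2+c\,\ell\Delta-CR\sqrt\ell\,\big(\Delta+\sqrt\Delta\big).
\]
Since $R=o(\sqrt\ell)$, the last two terms add up to at least $c\ell\Delta/2-CR\sqrt{\ell\Delta}\ge-CR^2$. So there is a constant $C_2$ such that
\begin{equation}\label{eq:suf}
\text{the test succeeds if }|N_b-\ell n_b^J|\le\varrho+1\text{ and }U_b(N_b)\ge\ell+\chi+C_2R^2 .
\end{equation}

By (c), \eqref{eq:U} and \eqref{eq:nec}, the test fails at the start of the turn, and also whenever $N_b\le\ell n^J_b-\varrho$. The count $\lceil\ell n_b^J+\varrho\rceil$ exceeds $N_b(\tau_0)$, by (c). At this count $U_b\ge\ell+R\sqrt\ell$, so the test succeeds by \eqref{eq:suf}. The turn therefore ends with a count $N_b^*>N_b(\tau_0)$ such that $N_b^*$ and $N^*_b-1$ are both within $\varrho+1$ of $\ell n^J_b$.

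In particular $N_b^*\le2T^*\ell$, so our assumption carries over to the next turn, and the strategy does not abort on $\cE$. As the test fails at $N_b^*-1$,
\begin{equation}\label{eq:before}
U_b(N_b^*-1)<\ell+\chi+C_2R^2\qquad\text{on }\cE .
\end{equation}

\paragraph{The overshoot} Condition on the past at the start of the turn of $b$, with $J\in\cA^*$, but not on $\cE$. Then $U_b$ is a random walk, whose increment $\zeta$ has mean $\beta_b>0$ and finite variance. By transience and the strong Markov property, its expected number of visits to any interval of length one is bounded by a constant. Let $x\geq0$ and $y\in\mathbb R$, and split $(-\infty,y]$ into unit intervals. The probability that the walk ever jumps from $(-\infty,y]$ to $(y+x,\infty)$ is then at most $C\sum_{j\ge0}\bP(\zeta>x+j)$. With $y=\ell+\chi+x$, \eqref{eq:before} gives
\[
\bP\big(\cE,\ U_b(N_b^*)>\ell+\chi+2x\big)\le\bP\big(\cE,\ C_2R^2>x\big)+C\sum_{j\ge0}\bP(\zeta>x+j).
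\]
Here the events are restricted to a given value of $J\ne b$. Integrating over $x\ge0$ and summing over the values of $J$ and $b$,
\begin{equation}\label{eq:over}
\bE\Big[\ind_\cE\sum_{b\ne J}q^{J,b}U_b(N_b^*)\Big]\le\ell+\chi+C\,\bE[R^2\ind_\cE]+C .
\end{equation}

\paragraph{The fallback} Let $a\in\cA^*$. By \eqref{eq:coercive}, for $\bla\notin\Omega_a$, the sum $\sum_id(\mu_i,\lambda_i)$ is at least $c\,(1+\max_i|\theta(\mu_i)-\theta(\lambda_i)|)$. Fix $\bnu^j$ close enough to $\bmu$. By \eqref{eq:llr}, after $n$ rounds of Step 3 we have $L_t(\bnu^j,\bla)\ge cn$ for all $\bla\notin\Omega_a$, unless a centered sum of the fresh samples exceeds a fixed multiple of $n$ in absolute value. The latter event has probability at most $Ce^{-cn}$. Given an abortion, Step 3 thus takes at most $C\ell$ draws on average.

\paragraph{Conclusion} Let $\tau_1\le\ell^2$ be the time at which Steps 1 and 2 end or are aborted. If Step 1 is aborted, set $\tau_0=\tau_1$ and $J=1$. Since there is no abortion on $\cE$,
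\[
\bE[\tau]\le\bE[\tau_1\ind_\cE]+(\ell^2+C\ell)\,\bP(\cE^c)=\bE[\tau_1\ind_\cE]+o(1).
\]
On $\cE$, \eqref{eq:key} and \eqref{eq:split} give
\[
\frac{\tau_1}{T^*}=\sum_{b\ne J}q^{J,b}U_b(N_b^*)-g\,S_J(N_J(\tau_0))-\Big[\langle h^\circ,\bS(\tau_1)\rangle+g\,S_J(N_J(\tau_1))-g\,S_J(N_J(\tau_0))\Big].
\]
By optional stopping, the bracket has mean zero and second moment $O(\ell^2)$. Its mean on $\cE$ is therefore $o(1)$. The lemma follows from \eqref{eq:over} and $\bE[W^2]\le C$. \qed

\section{CONSTRUCTION OF THE PRIOR WEIGHTS}\label{app:prior}

We prove Lemma~\ref{lem:prior}. Fix $a\ne b$ and write $z=z^{a,b}$. The level sets of $z$ may be singular, which is why we also use the zero sets of its derivatives. For a pair $p$ of non-negative integers, let $\partial^p=\partial_{\nu_a}^{p_1}\partial_{\nu_b}^{p_2}$ and
\[
F_p(\bnu,\bla)=\big|\partial^p\big(z(\bnu)-\lambda_a\big)\big|+\sum_{i\ne a,b}|\nu_i-\lambda_i| .
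\]
Note that $\lambda_a$ only appears when $p=0$. Consider the pairs $(p,B)$ in which $B\subset\Omega_a$ is a compact box with rational corners, and one of $\partial_{\nu_a}\partial^pz$ and $\partial_{\nu_b}\partial^pz$ has no zero in $B$. Enumerate them as $(p^j,B_j)_{j\ge1}$, and set
\[
\phi_j(\bnu,\bla)=\ind_{B_j}(\bnu)\,e^{-\sqrt\ell\,\min(1,F_{p^j}(\bnu,\bla))},\qquad
\pi^{a,b}_\bla(\bnu)=\sum_{j\,:\,B_j\cap\cG\ne\emptyset}2^{-j}\frac{\phi_j(\bnu,\bla)}{\sum_{\bnu'\in\cG}\phi_j(\bnu',\bla)} .
\]
These weights are continuous in $\bla$, and their sum is at most one.

\paragraph{The normalizing sums} We claim that $\sum_{\bnu\in\cG}\phi_j(\bnu,\bla)\le C_j\sqrt\ell$ for all $\bla$ and all $\ell\ge1$. Bound the exponential by $e^{-\sqrt\ell}+e^{-\sqrt\ell F_{p^j}}$. The first term contributes at most $C_j\ell^{K/2}e^{-\sqrt\ell}$, which is bounded.

For the second, suppose for instance that $\partial_{\nu_a}\partial^{p^j}z$ has no zero in $B_j$. Along a grid line in direction $a$, the values of $\sqrt\ell\,\partial^{p^j}(z-\lambda_a)$ are monotone, with gaps bounded from below. The sum over $\nu_a$ is therefore bounded by a constant. The coordinate $\nu_b$ takes $O(\sqrt\ell)$ values. The sum of $e^{-\sqrt\ell|\nu_i-\lambda_i|}$ over each remaining coordinate is bounded. This proves the claim.

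\paragraph{The weights near $\bmu$} Let $\bmu\in\Omega_a$. By Lemma~\ref{lem:nonconst}, $z$ is a non-constant analytic function of $(\nu_a,\nu_b)$ on the convex section of $\Omega_a$ through $\bmu$. Hence one of its derivatives of positive order in these variables is non-zero at $\bmu$. Choose one of minimal order, and write it as $\partial_{\nu_a}\partial^pz$ or $\partial_{\nu_b}\partial^pz$.

Then $F_p(\bmu,\bla^{a,b}(\bmu))=0$. This holds by definition of $\bla^{a,b}$ if $p=0$, and by minimality otherwise. Some pair $(p^j,B_j)$ has $p^j=p$ and contains $\bmu$ in the interior of its box. We take $U=B_j$. For $\bnu\in U$,
\[
\min\big(1,F_p(\bnu,\bla)\big)\le C|\bnu-\bmu|+C\min\big(1,|\bla-\bla^{a,b}(\bmu)|\big).
\]
The lemma follows from $\pi_\bla^{a,b}(\bnu)\ge2^{-j}\phi_j(\bnu,\bla)/(C_j\sqrt\ell)$. \qed

\begin{thebibliography}{99}

\bibitem[Balsubramani(2026)]{Bal26}
Balsubramani, A. (2026). Instance-dependent sequential limits as an exact information ledger. arXiv:2610.42133.

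\bibitem[Degenne and Koolen(2019)]{DK19}
Degenne, R. and Koolen, W.~M. (2019). Pure exploration with multiple correct answers. \emph{Advances in Neural Information Processing Systems}. arXiv:1902.03475.

\bibitem[Degenne et~al.(2019)]{DKM19}
Degenne, R., Koolen, W.~M. and M\'enard, P. (2019). Non-asymptotic pure exploration by solving games. \emph{Advances in Neural Information Processing Systems}.

\bibitem[Dragalin et~al.(2000)]{DTV00}
Dragalin, V.~P., Tartakovsky, A.~G. and Veeravalli, V.~V. (2000). Multihypothesis sequential probability ratio tests, Part II: Accurate asymptotic expansions for the expected sample size. \emph{IEEE Transactions on Information Theory} 46, 1366--1383.

\bibitem[Esseen(1958)]{Esseen58}
Esseen, C.-G. (1958). On mean central limit theorems. \emph{Kungl. Tekniska H\"ogskolans Handlingar} 121.

\bibitem[Garivier and Kaufmann(2016)]{GK16}
Garivier, A. and Kaufmann, E. (2016). Optimal best arm identification with fixed confidence. \emph{Conference on Learning Theory}.

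\bibitem[Garivier and Kaufmann(2021)]{GK21}
Garivier, A. and Kaufmann, E. (2021). Non-asymptotic sequential tests for overlapping hypotheses applied to near optimal arm identification in bandit models. \emph{Sequential Analysis} 40, 61--96. arXiv:1905.03495 (May 2019).

\bibitem[Huffman(1983)]{Huffman83}
Huffman, M.~D. (1983). An efficient approximate solution to the Kiefer--Weiss problem. \emph{Annals of Statistics} 11, 306--316.

\bibitem[Jourdan et~al.(2023)]{JDK23}
Jourdan, M., Degenne, R. and Kaufmann, E. (2023). An $\varepsilon$-best-arm identification algorithm for fixed-confidence and beyond. \emph{Advances in Neural Information Processing Systems}.

\bibitem[Kaufmann and Koolen(2021)]{KK21}
Kaufmann, E. and Koolen, W.~M. (2021). Mixture martingales revisited with applications to sequential tests and confidence intervals. \emph{Journal of Machine Learning Research} 22.

\bibitem[Liu and Song(2026)]{LS26}
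Liu, J. and Song, Y. (2026). Sequential multiple testing: A second-order asymptotic analysis. arXiv:2603.04685.

\bibitem[Lorden(1976)]{Lorden76}
Lorden, G. (1976). 2-SPRT's and the modified Kiefer--Weiss problem of minimizing an expected sample size. \emph{Annals of Statistics} 4, 281--291.

\bibitem[Poiani et~al.(2025)]{PBC25}
Poiani, R., Bernasconi, M. and Celli, A. (2025). Non-asymptotic analysis of (Sticky) Track-and-Stop. arXiv:2505.22475.

\bibitem[Pollak(1978)]{Pollak78}
Pollak, M. (1978). Optimality and almost optimality of mixture stopping rules. \emph{Annals of Statistics} 6, 910--916.

\bibitem[Pollak and Siegmund(1975)]{PS75}
Pollak, M. and Siegmund, D. (1975). Approximations to the expected sample size of certain sequential tests. \emph{Annals of Statistics} 3, 1267--1282.

\bibitem[Rissanen(1984)]{Rissanen84}
Rissanen, J. (1984). Universal coding, information, prediction, and estimation. \emph{IEEE Transactions on Information Theory} 30, 629--636.

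\bibitem[Robbins(1970)]{Robbins70}
Robbins, H. (1970). Statistical methods related to the law of the iterated logarithm. \emph{Annals of Mathematical Statistics} 41, 1397--1409.

\bibitem[van Erven and Harremo\"es(2014)]{vEH14}
van Erven, T. and Harremo\"es, P. (2014). R\'enyi divergence and Kullback--Leibler divergence. \emph{IEEE Transactions on Information Theory} 60, 3797--3820.

\end{thebibliography}

\end{document}
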